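\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\med}{\operatorname{med}}
\newcommand{\fdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sums of weakly dependent sources]{The three scaling limits for sums of sources without renewal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums of many heavy-tailed renewal processes or inverse subordinators have three scaling limits: fractional Brownian motion, stable L\'evy motion and, between them, fractional Poisson motion. We show that this trichotomy needs no renewal structure. For any bounded stationary source whose dependence on the past is $O(t^{-\beta})$, $0<\beta<1$, every limit in the intermediate regime is an integrated Poisson shot noise. Convergence in that regime forces a fractional Brownian limit at all faster growth rates and a stable limit at all slower ones, down to a single source. We determine exactly which intermediate limits occur, and characterize fractional Poisson motion as the case of equality in two sharp inequalities. The results apply to deterministic systems such as intermittent maps. For $\beta=1$, a central limit theorem with norming $\sqrt{t\log t}$ holds if and only if the normalized second moment converges to twice the limiting variance.
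\end{abstract}
\keywords{Long-range dependence, weak dependence, fractional Brownian motion, fractional Poisson motion, stable law, intermittent map.}
\maketitle

\section{Introduction and statement of results}

A \emph{source} is a strictly stationary sequence $\{\xi_k,k\in\mathbb Z\}$ of bounded random variables with mean zero. It represents the deviation of an input rate from its mean. Put $\xi(t)=\xi_{\lfloor t\rfloor}$ and $S_t=\int_0^t\xi(s)\,ds$, and let $S^1,S^2,\dots$ be independent copies of $S$. We study the superposition
\[
Z_{m,a}(x)=\sum_{i=1}^m S^i_{ax},\qquad x\ge0,
\]
where the time scale $a$ tends to infinity through the integers and the number of sources $m\ge1$ depends on $a$ in an arbitrary way.

For models built from independent periods with tail index $1+\beta$, $0<\beta<1$, there are three regimes. The limit is fractional Brownian motion if $m\gg a^\beta$ and stable L\'evy motion if $m\ll a^\beta$ \cite{TWS,MRRS}. If $m$ is of order $a^\beta$, it is a third process, called fractional Poisson motion or the Telecom process \cite{GK,KT,DK}. Kaj and Martin-L\"of \cite{KML} prove the Gaussian and intermediate limits for the inverse $T$ of a subordinator with mean $\mu$, where $t-\mu T_t$ plays the part of $S_t$. They note that the intermediate limit has a Poisson structure which their proof does not use, and they expect the local structure of the source to be irrelevant. Pilipauskait\.e and Surgailis \cite{PS} ask for the existence and description of an intermediate limit when the summands are general independent copies of a process.

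We answer these questions for all sources that satisfy a bound on their rate of mixing. No cycles, regeneration times or heavy-tailed variables are assumed. They emerge in the limit: on the scale $a$, the rare large fluctuations of a source split into integrable pulses, and a single measure on pulses governs all three regimes.

The following heuristic explains why one regime should control the others. Suppose that a source remembers its past for a time $\ell$ with probability at most about $\ell^{-\beta}$, and define $\ell$ by $(ma/\ell)\,\ell^{-\beta}=1$. If $m\ll a^\beta$ then $\ell\ll a$, and it is unlikely that any of the $m$ sources has a memory much longer than $\ell$ during $[0,a]$. So the sources can be cut into pieces, of length a large multiple of $\ell$, which are nearly independent. The number of pieces is of order $\ell^\beta$. Thus the slow regime on the scale $a$ is an intermediate regime on the scale $\ell$.

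The rest of this section states the results. Section 2 analyses one source and derives the pulse decomposition. Section 3 proves convergence of the finite-dimensional distributions and identifies the limits. Section 4 treats the case $\beta=1$, the examples and tightness.

\subsection{Weak dependence and pulses}

Let $\rho:[0,\infty)\to(0,\infty)$ be nonincreasing and regularly varying at infinity with index $-\beta$. Unless stated otherwise, $0<\beta<1$. For a stationary sequence $\eta$ let
\[
\alpha_\eta(r)=\sup\big\{|P(A\cap B)-P(A)P(B)|:\ A\in\sigma(\eta_k,k\le0),\ B\in\sigma(\eta_k,k\ge r)\big\}.
\]
Our assumption is that there are uniformly bounded sequences $\eta^{(r)}$, $r=1,2,\dots$, each jointly stationary with $\xi$, such that
\begin{equation}\label{dep}
E|\xi_0-\eta^{(r)}_0|+\alpha_{\eta^{(r)}}(r)\le C\rho(r).
\end{equation}
This holds if $\xi$ is strongly mixing with $\alpha_\xi(r)=O(\rho(r))$. The approximation is allowed in order to include deterministic dynamics.

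Write $\ip fw=\int fw$. Sets of bounded functions $w$ carry the $\sigma$-field generated by the maps $w\mapsto\ip fw$, $f\in L^1(\R)$. For nonzero $w\in L^1(\R)$ let $M(w)=\int w$, and let $\med(w)$ be the least $t$ with $\int_{-\infty}^t|w|=\|w\|_1/2$. A \emph{pulse} is a nonzero $w\in L^1\cap L^\infty$ with $\med(w)=0$. A \emph{pulse measure} is a measure $\Pi$ on pulses, carried by a bounded subset of $L^\infty$, such that
\begin{equation}\label{pulse}
\int\Pi(dw)\int_{|t|>R}|w(t)|\,dt\le CR^{-\beta},\qquad R>0.
\end{equation}
Since $\|w\|_1\le2R\|w\|_\infty+\int_{|t|>R}|w|$, this implies
\begin{equation}\label{masstail}
\Pi(\|w\|_1>v)\le Cv^{-1-\beta},\qquad v>0.
\end{equation}

A pulse measure defines three processes. The first is
\[
Y_\Pi(x)=\int\!\!\int\Big(\int_0^xw(t-s)\,dt\Big)\widetilde N(ds,dw),
\]
where $\widetilde N$ is a compensated Poisson random measure with intensity $ds\,\Pi(dw)$. Its variance is $\int\mathcal V_x\,d\Pi$, where
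\begin{equation}\label{energy}
\mathcal V_x(w)=\iint(x-|t-s|)_+\,w(s)w(t)\,ds\,dt\le x\|w\|_1\min(\|w\|_1,x\|w\|_\infty).
\end{equation}
By \eqref{masstail} the variance is at most $Cx^{2-\beta}$, so $Y_\Pi$ has a continuous version. The second process, $G_\Pi$, is the centered Gaussian process with the same covariance. The third, $\Lambda_\Pi$, is the centered L\'evy process without Gaussian part whose L\'evy measure is the image of $\Pi$ under $M$, restricted to $\R\setminus\{0\}$.

A \emph{shape measure} is a finite measure $\Sigma$ on pulses with $\|w\|_1=1$, carried by a bounded subset of $L^\infty$, such that
\[
I(\Sigma)=\int\Sigma(dw)\int|t|^\beta|w(t)|\,dt<\infty.
\]
Let $\Pi_\Sigma$ be the image of $(1+\beta)v^{-2-\beta}dv\,\Sigma(dw)$, $v>0$, under $(v,w)\mapsto w(\cdot/v)$. For $\Pi_\Sigma$ the left side of \eqref{pulse} equals
\begin{equation}\label{shape}
(1+1/\beta)\,I(\Sigma)R^{-\beta},
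\end{equation}
so $\Pi_\Sigma$ is a pulse measure. When $\Sigma$ is the unit mass at $1_{[-1/2,1/2]}$ we write $\Pi_\Sigma=\Pi_\beta$. The process $Y_{\Pi_\beta}$ is fractional Poisson motion, denoted by $Y_\beta$ in \cite{KML}. Its variance is $\sigma_\beta^2x^{2-\beta}$, where
\[
\sigma_\beta^2=\frac{2}{\beta(1-\beta)(2-\beta)}.
\]

\subsection{Scaling limit theorems}

For processes, $\Rightarrow$ denotes weak convergence in $C[0,\infty)$ and $\fdd$ denotes convergence of finite-dimensional distributions. The first theorem needs nothing beyond \eqref{dep}.

\begin{theorem}\label{T1}
Assume \eqref{dep}. Every sequence of integers tending to infinity has a subsequence $(\ell_n)$ for which there is a pulse measure $\Pi$ with the following properties, for all sequences $m=m_n$ and $a=a_n$.
\begin{itemize}
\item[i)] If $a=\ell_n$ and $m\rho(a)\to\infty$, then $Z_{m,a}/(a\sqrt{m\rho(a)})\Rightarrow G_\Pi$.
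\item[ii)] If $a=\ell_n$ and $m\rho(a)\to c\in(0,\infty)$, then $Z_{m,a}/a\Rightarrow Y_{c\Pi}$.
\item[iii)] If $a/\ell_n\to\infty$ and $ma\rho(\ell_n)/\ell_n\to1$, then $Z_{m,a}/\ell_n\fdd\Lambda_\Pi$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{dep}. Suppose that the finite-dimensional distributions of $Z_{m,a}/a$ converge as $a\to\infty$, for one sequence $m=m_a$ with $m\rho(a)\to1$. Then there is a unique shape measure $\Sigma$ such that the following hold for every sequence $m=m_a\ge1$.
\begin{itemize}
\item[i)] If $m\rho(a)\to\infty$, then $Z_{m,a}/(a\sqrt{m\rho(a)})\Rightarrow\sigma B_H$. Here $B_H$ is standard fractional Brownian motion with $H=1-\beta/2$, and
\[
\sigma^2=\frac{1+\beta}{(1-\beta)(2-\beta)}\int\Sigma(dw)\iint\frac{w(s)w(t)}{|t-s|^{1-\beta}}\,ds\,dt
\]
is positive unless $\Sigma=0$.
\item[ii)] If $m\rho(a)\to c\in(0,\infty)$, then $Z_{m,a}/a\Rightarrow Y_{c\Pi_\Sigma}$.
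\item[iii)] If $m\rho(a)\to0$ and $\ell/\rho(\ell)\sim ma$, then $Z_{m,a}/\ell\fdd\Lambda_{\Pi_\Sigma}$. The limit is the $(1+\beta)$-stable L\'evy motion whose L\'evy measure has right and left tails $c_\pm v^{-1-\beta}$, where $c_\pm=\int M(w)_\pm^{1+\beta}\,\Sigma(dw)$.
\end{itemize}
\end{theorem}

This list of limits is exact, and the convergence assumed in Theorem \ref{T2} does not follow from convergence in the other two regimes.

\begin{theorem}\label{T3}
Let $\rho(t)=(1+t)^{-\beta}$.
\begin{itemize}
\item[i)] Every shape measure arises from some source in Theorem \ref{T2}.
\item[ii)] There is a source satisfying \eqref{dep} for which conclusions i) and iii) of Theorem \ref{T2} hold with $\sigma,c_+>0$, while $Z_{m,a}/a$ has no limit when $m\rho(a)\to1$.
\end{itemize}
\end{theorem}

We next explain the special position of fractional Poisson motion. Call the source \emph{one-sided} if
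\begin{equation}\label{oneside}
P\big(S_t/t\notin[-\epsilon,1+\epsilon]\big)=o(\rho(t)),\quad t\to\infty,\quad\text{for every }\epsilon>0.
\end{equation}
If $S_t=t-\mu T_t$ with $T$ nondecreasing, this says that $T$ rarely runs above its mean rate for long. We compare three constants, which measure long silences, the variance and the stable limit of one source. Put
\[
\kappa_0=\beta\,\lim_{\epsilon\downarrow0}\,\liminf_{t\to\infty}\frac{P(S_t\ge(1-\epsilon)t)}{\rho(t)},\qquad
\kappa_1=\lim_{t\to\infty}\frac{ES_t^2}{\sigma_\beta^2\,t^2\rho(t)}.
\]
Say that the source has \emph{stable constant} $\kappa_2$ if $S_a/\ell$ converges in distribution to $\Lambda_{\kappa_2\Pi_\beta}(1)$ when $\ell/\rho(\ell)\sim a$.

\begin{theorem}\label{T4}
Assume \eqref{dep} and \eqref{oneside}, and suppose that the limit $\kappa_1$ exists. Then $\kappa_0\le\kappa_1$. If the source has a stable constant $\kappa_2$, then also $\kappa_1\le\kappa_2$. The following are equivalent:
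\begin{itemize}
\item[a)] the conclusions of Theorem \ref{T2} hold with $\Pi_\Sigma=\kappa_1\Pi_\beta$, so that the intermediate limit is fractional Poisson motion;
\item[b)] $\kappa_0=\kappa_1$;
\item[c)] the source has stable constant $\kappa_2=\kappa_1$.
\end{itemize}
\end{theorem}

In particular, two scalar asymptotics with matching constants imply all three limit theorems. At the boundary $\beta=1$ all limits are Brownian, and the transition appears in the norming.

\begin{theorem}\label{T5}
Assume \eqref{dep} with $\rho(t)=1/(1+t)$, and let $\sigma\ge0$. The following are equivalent:
\begin{itemize}
\item[a)] $S_a/\sqrt{a\log a}$ converges in distribution to $\mathcal N(0,\sigma^2)$;
\item[b)] $ES_a^2/(a\log a)\to2\sigma^2$;
\item[c)] $Z_{m,a}/\sqrt{ma\log(a\min(m,a))}\fdd\sigma B_{1/2}$ for every sequence $m=m_a\ge1$.
\end{itemize}
\end{theorem}

Returning to $\beta<1$, we obtain a converse to the principle that heavy tails produce long-range dependence.

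\begin{corollary}\label{C1}
Assume \eqref{dep} and $\liminf ES_a^2/(a^2\rho(a))>0$.
\begin{itemize}
\item[i)] $Z_{m,a}(1)/\sqrt{mES_a^2}$ is asymptotically standard normal if and only if $m\rho(a)\to\infty$.
\item[ii)] Let $x/a\to0$ and $a\rho(x)/x\to0$. If the source is one-sided, then $P(S_a>x)$ is of exact order $a\rho(x)/x$. Under the assumptions of Theorem \ref{T2}, with or without \eqref{oneside}, $P(\pm S_a>x)=(c_\pm+o(1))\,a\rho(x)/x$.
\end{itemize}
\end{corollary}

Our main examples are deterministic. For Young towers and dynamically H\"older observables we use the definitions in \cite[Section 3.1]{FV}.

\begin{corollary}\label{C2}
Let $\xi_k=g\circ F^k$, where $F$ preserves a probability measure and $g$ has mean zero.
\begin{itemize}
\item[i)] Suppose that $F$ is modelled by a mixing Young tower with return time tails $O(n^{-1-\beta})$, $0<\beta\le1$, and that $g$ is dynamically H\"older. Then \eqref{dep} holds with $\rho(t)=(1+t)^{-\beta}$.
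\item[ii)] Let $1/2<\gamma<1$, and let $F(y)=y(1+2^\gamma y^\gamma)$ on $[0,1/2]$ and $F(y)=2y-1$ on $(1/2,1]$, with invariant density $h$. Let $g$ be H\"older with $g(0)=1$. Then the conclusions of Theorem \ref{T2} hold with
\[
\Pi_\Sigma=\Pi_\beta,\qquad\beta=1/\gamma-1,\qquad\rho(t)=\tfrac14h(\tfrac12)\gamma^{-1/\gamma}(1+t)^{-\beta}.
\]
\end{itemize}
\end{corollary}

\paragraph{\bf Remarks}

{\bf a)} The closest earlier work is that of Leipus, Pilipauskait\.e and Surgailis \cite{LPS}, who give sufficient conditions for the three limits for shot-noise and regenerative inputs. They introduce Poisson integrals of the form $Y_{\Pi_\Sigma}$ and study their small- and large-scale limits, as Gaigalas \cite{Ga} did for $Y_\beta$. Mikosch and Samorodnitsky \cite{MS} treat fast and slow growth for inputs driven by stationary marked point processes. To our knowledge, all earlier intermediate limit theorems use an explicit construction of the source from independent pieces. What is new here is that the Poisson form is necessary. For the question in \cite{PS}, Theorems \ref{T1}--\ref{T4} show that under \eqref{dep} the intermediate limit always exists along subsequences, need not exist along the full sequence, and does exist in the extremal case.

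\smallskip
{\bf b)} Several tools are borrowed. The blocking is Bernstein's, and criteria for stable limits in terms of large deviations of block sums go back to Denker and Jakubowski \cite{DJ}. Tail bounds like Lemma \ref{L1} iii) are known under related assumptions \cite{Rio,DM,GM}. The limit measures of Section 2 and their decomposition along the shift are modelled on the tail measures of regularly varying time series \cite{BS,DHS}. There one rescales the amplitude, whereas we rescale time. The bound $\kappa_1\le\kappa_2$ uses a simple rearrangement inequality of Riesz type.

\smallskip
{\bf c)} Intermittent maps were proposed as traffic sources in \cite{ESP}. The stable law for one orbit in Corollary \ref{C2} ii) is due to Gou\"ezel \cite{Go2}. We do not use it, and it comes out as the case $m=1$. Section 4.3 shows in the same way that the limit laws of \cite{KML} follow from the variance asymptotics of the inverse subordinator.

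\smallskip
{\bf d)} The factor $2$ in Theorem \ref{T5} was found for a reversible chain by Zhao, Woodroofe and Voln\'y \cite{ZWV}, and for billiards with cusps by B\'alint, Chernov and Dolgopyat \cite{BCD}. The theorem shows that the mixing rate alone forces it. For other central limit theorems near this rate, see \cite{MP}.

\smallskip
{\bf e)} Some assumption like \eqref{dep} is needed. If $\xi_k$ is the sign of a long-range dependent Gaussian sequence, the limit is fractional Brownian motion already for $m=1$ \cite{Ta}. Our results are informative when the variance is as large as \eqref{dep} permits. If $ES_a^2=o(a^2\rho(a))$, the limits in Theorem \ref{T1} vanish, and we do not address finer normings. Sources with heavy-tailed rates are also outside our scope.

\section{Analysis of a single source}

We assume \eqref{dep} from now on. The mean of $\eta^{(r)}$ is $O(\rho(r))$, so we may take $\eta^{(r)}$ centered. Fix $K\ge1$ bounding $\xi$ and all $\eta^{(r)}$, and write $S(I)=\int_I\xi(t)\,dt$. We use the inequality $|{\rm Cov}(U,U')|\le16\alpha\|U\|_\infty\|U'\|_\infty$ for complex variables with mixing coefficient $\alpha$ \cite{Rio}. Karamata's theorem and Potter's bounds \cite{BGT} give, for each $\delta>0$,
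\begin{equation}\label{potter}
\int_0^t\rho\le Ct\rho(t)\quad(t>0),\qquad\rho(\epsilon a)\le C_\delta\,\epsilon^{-\beta-\delta}\rho(a)\quad(0<\epsilon\le1\le a).
\end{equation}

\subsection{Tail and block estimates}

Lemma \ref{L1} i) and Lemma \ref{L2} also hold for $\beta=1$, with the same proofs.

\begin{lemma}\label{L1}
Let $I$ be an interval of length at most $t$, and let $x>0$. Then
\begin{itemize}
\item[i)] $|E\xi_0\xi_r|\le C\rho(r)$ for $r\ge0$,
\item[ii)] $ES(I)^2\le Ct^2\rho(t)$,
\item[iii)] $P(|S(I)|>x)\le Ct\rho(x)/x$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), replace $\xi$ by $\eta^{(r)}$ and apply the covariance inequality. It follows that $|E\xi(s)\xi(s')|\le C\rho(|s-s'|)$, and \eqref{potter} gives ii).

In iii) the probability vanishes unless $t>x/K$, so the claim is trivial for $x\le8K$. Let $x>8K$ and $r=\lfloor x/4K\rfloor$. There are $n\le t/r$ blocks $[jr,(j+1)r)$ contained in $I$, and the rest of $I$ contributes at most $2Kr\le x/2$. Let $U_j$ and $U_j'$ be the integrals of $\xi$ and $\eta^{(r)}$ over block $j$. Put $\mathcal G_j=\sigma(U_i',i\le j)$ and $\Delta_j=U_j'-E(U_j'\mid\mathcal G_{j-2})$. By \eqref{dep}, the covariance inequality and ii),
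\[
E|U_j-\Delta_j|\le Cr\rho(r),\qquad E\Delta_j^2\le2EU_j^2+4Kr\,E|U_j-U_j'|\le Cr^2\rho(r).
\]
The variables $\Delta_i$ and $\Delta_j$ are orthogonal if $|i-j|\ge2$. Hence
\begin{align*}
P(|S(I)|>x)&\le P\Big(\Big|\sum\Delta_j\Big|>\frac x4\Big)+P\Big(\sum|U_j-\Delta_j|>\frac x4\Big)\\
&\le Cn\rho(r)\le Ct\rho(x)/x.\qedhere
\end{align*}
\end{proof}

Fix a step function $f=\sum_{k=1}^d\theta_k1_{(x_{k-1},x_k]}$ with $0=x_0<\dots<x_d$, and integers $p\ge q\ge1$. Cut the line into periods $[j(p+q),(j+1)(p+q))$, each consisting of a long block of length $p$ and a short block of length $q$. Let $n_k$ be the number of periods contained in $[ax_{k-1},ax_k]$. Write
\[
\int f(t/a)\xi(t)\,dt=A_1+A_2+A_3,
\]
where $A_1$ comes from the long blocks of these periods and $A_2$ from their short blocks. The remainder $A_3$ is a sum of at most $2d$ terms $\theta_kS(I)$ with $|I|\le p+q$.

\begin{lemma}\label{L2}
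For all $b>0$ and $m\ge1$,
\[
\Big|(Ee^{iA_1/b})^m-\prod_{k=1}^d(Ee^{i\theta_kS_p/b})^{mn_k}\Big|\le C_f\,ma\rho(q)\Big(\frac1p+\frac1b\Big).
\]
The same bound holds with $A_2$ and $S_q$ in place of $A_1$ and $S_p$. The constant $C_f$ also serves for $uf$, $|u|\le1$.
\end{lemma}

\begin{proof}
Since $|z^m-z'^m|\le m|z-z'|$ in the unit disc, we may take $m=1$. Replacing $\xi$ by $\eta^{(q)}$ changes each of the two terms by at most $C_fa\rho(q)/b$. There are at most $ax_d/p$ blocks of either kind, and blocks of one kind are at distance at least $q$ from each other. For $\eta^{(q)}$, split off one block at a time with the covariance inequality.
\end{proof}

\subsection{The source under scaling}

Let $\W=\{w\in L^\infty(\R):\|w\|_\infty\le K\}$ with the weak$^*$ topology, a compact metrizable space. The shifts $\tau_sw=w(\cdot+s)$ and the dilations $D_\lambda w=w(\cdot/\lambda)$ act on it, jointly continuously. On the locally compact space $\W\setminus\{0\}$ define
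\[
Q_a=\rho(a)^{-1}P(\xi(a\,\cdot)\in\cdot\,).
\]
Convergence of such measures will mean vague convergence.

\begin{lemma}\label{L3}
The family $\{Q_a\}$ is relatively compact. Suppose that $Q_a\to Q$ along a sequence $a\to\infty$. Then $Q$ is shift invariant. If $f$ is a step function with bounded support, and $\varphi$ is continuous with $\varphi(z)=O(z^2)$ at $0$, then
\[
\int\varphi(\ip fw)\,dQ_a\to\int\varphi(\ip fw)\,dQ,
\]
and the last integral converges absolutely.
\end{lemma}

\begin{proof}
Fix $0<\delta<1-\beta$. By Lemma \ref{L1} iii) and \eqref{potter},
\begin{equation}\label{Qtail}
Q_a(|\ip fw|>\epsilon)\le C_f\,\epsilon^{-1-\beta-\delta},\qquad0<\epsilon\le1.
\end{equation}
Every compact subset of $\W\setminus\{0\}$ is covered by finitely many of these open sets. This gives relative compactness, and \eqref{Qtail} passes to $Q$. The measure $Q_a$ is invariant under shifts by multiples of $1/a$, so by joint continuity $Q$ is invariant under all shifts.

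If $\varphi$ vanishes near $0$, then $\varphi(\ip fw)$ is a test function for vague convergence. In general, \eqref{Qtail} shows that the region $|\ip fw|\le\epsilon$ contributes $O(\epsilon^{1-\beta-\delta})$ to both integrals, uniformly in $a$.
\end{proof}

\subsection{Decomposition into pulses}

The next lemma is the origin of the Poisson structure. Its proof uses a standard formula for flows. Let $Q$ be a $\sigma$-finite measure invariant under a measurable flow $\tau$. Let $G$ be an invariant set carrying a real measurable function $\lambda$ with $\lambda\circ\tau_s=\lambda-s$. Then, for $g\ge0$,
\begin{equation}\label{transport}
\int_Gg\,dQ=\int_{G\cap\{0\le\lambda<1\}}g^*\,dQ,\qquad g^*=\int_\R g\circ\tau_s\,ds.
\end{equation}
Indeed, by Tonelli's theorem and invariance, the right side is $\int_G\int1_{\{0\le\lambda+s<1\}}\,ds\,g\,dQ$.

\begin{lemma}\label{L4}
Suppose that $Q_a\to Q$ along a sequence $a\to\infty$. Then there is a unique pulse measure $\Pi$ such that
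\begin{equation}\label{QPi}
\int g\,dQ=\int\Pi(dw)\int_\R g(\tau_sw)\,ds,\qquad g\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $R>0$. The constants $C$ below do not depend on $R$.

\emph{Step 1: a joint limit.} Put $\eta=\eta^{(\lceil Ra\rceil)}$, and let $\widehat Q_a$ be $\rho(a)^{-1}$ times the law of $(w,w')=(\xi(a\,\cdot),\eta(a\,\cdot))$ on $\W^2\setminus\{0\}$. By \eqref{Qtail}, \eqref{dep} and Markov's inequality, $\widehat Q_a(|\ip f{w'}|>\epsilon)$ is bounded in $a$ for every step function $f$ and every $\epsilon>0$. Along a further subsequence, $\widehat Q_a$ therefore converges to a shift invariant Radon measure $\widehat Q$. Its first marginal on $\{w\ne0\}$ is $Q$.

Let $B$ be the event that $w'$ is nonzero both on $(-\infty,0)$ and on $(R,\infty)$, and put
\[
g(w,w')=\int_0^1|w-w'|+1_B.
\]
We claim that
\begin{equation}\label{gbound}
\int g\,d\widehat Q\le CR^{-\beta}.
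\end{equation}
The first term of $g$ is lower semicontinuous, and its $\widehat Q_a$-integral is at most $C\rho(Ra)/\rho(a)\to CR^{-\beta}$. For the second term, list the indicators of rational intervals in $(-\infty,0)$ as $f_1,f_2,\dots$, and put $B_k^-=\{\max_{j\le k}|\ip{f_j}{w'}|>1/k\}$. Define $B_k^+$ in the same way from $(R,\infty)$. The open sets $B_k^-\cap B_k^+$ increase to $B$. By \eqref{dep},
\[
\widehat Q_a(B_k^-\cap B_k^+)\le C\rho(Ra)/\rho(a)+\rho(a)\,\widehat Q_a(B_k^-)\,\widehat Q_a(B_k^+).
\]
The last term tends to zero for fixed $k$. This proves \eqref{gbound}.

\emph{Step 2: a pathwise bound.} Let $d(w')\in[0,\infty]$ be the diameter of the essential support of $w'$, with $d(0)=0$. Then
\[
g^*=\|w-w'\|_1+(d(w')-R)_+.
\]
If $g^*<\infty$, there is a closed interval $J$ of length $R$ with $\int_{J^c}|w|\le Kg^*$. In particular $w\in L^1$. If moreover $w\ne0$, then
\begin{equation}\label{path}
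\int_{|t-\med(w)|>R}|w(t)|\,dt\le2Kg^*.
\end{equation}
Indeed, if $\med(w)\in J$ the domain of integration lies in $J^c$. Otherwise $J^c$ carries at least half of $\|w\|_1$.

\emph{Step 3: $Q$ is carried by $L^1$.} Let $G$ be the set where $w'\ne0$ and the support of $w'$ is bounded on at least one side. Apply \eqref{transport}, with $\lambda$ the left end of the support if it is finite and the right end otherwise. Since $g^*$ is invariant, \eqref{gbound} gives $g^*<\infty$, and hence $w\in L^1$, almost everywhere on $G$.

Outside $G$, either $w'=0$ or $B$ occurs. In both cases $\int_0^1|w|\le Kg$. Therefore
\[
\int_{\{w\notin L^1\}}\int_0^1|w(t)|\,dt\,Q(dw)\le CR^{-\beta}.
\]
The left side does not depend on $R$, so it is zero. By shift invariance the same holds for every unit interval, and $Q(w\notin L^1)=0$.

\emph{Step 4: the pulse measure.} Let $\Pi$ be the image of $Q$, restricted to $\{0\le\med<1\}$, under $w\mapsto\tau_{\med(w)}w$. Formula \eqref{transport} with $\lambda=\med$ gives \eqref{QPi}. Conversely, \eqref{QPi} forces $\Pi$ to be this image. Finally, integrate \eqref{path} with respect to $\widehat Q$ over $\{w\ne0,\ 0\le\med(w)<1\}$. By \eqref{transport} and \eqref{gbound} we obtain \eqref{pulse}.
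\end{proof}

\section{Multivariate distributions}

\subsection{The three regimes along subsequences}

We prove the finite-dimensional part of Theorem \ref{T1}. Tightness is deferred to Section 4.4. Let $\ell=\ell_n\to\infty$ be any sequence with $Q_\ell\to Q$, and take $\Pi$ from Lemma \ref{L4}. Put $\phi(z)=e^{iz}-1-iz$. For a step function $f$ as in Lemma \ref{L2}, \eqref{QPi} gives
\[
\Psi(f):=\int\phi(\ip fw)\,dQ=\log E\exp\Big\{i\int f\,dY_\Pi\Big\}.
\]
Since $\xi$ is centered, Lemma \ref{L3} shows that
\begin{equation}\label{cf}
Ee^{i\ip f{\xi(\ell\,\cdot)}}=1+\rho(\ell)\big(\Psi(f)+o(1)\big).
\end{equation}
Raising this to the power $m$ proves ii). In i), the summands $\ip f{\xi(a\,\cdot)}/\sqrt{m\rho(a)}$ tend to zero uniformly. Their total variance tends to $\int\ip fw^2\,dQ$ by Lemma \ref{L3}, so Lindeberg's theorem applies.

For iii), fix an integer $L$ and use Lemma \ref{L2} with $p=L^2\ell$, $q=L\ell$ and $b=\ell$. Let $X_j$ be the sum of $A_j/\ell$ over the $m$ sources, so that $\int f\,dZ_{m,a}/\ell=X_1+X_2+X_3$. Since $ma\rho(\ell)/\ell\to1$, the error in Lemma \ref{L2} has upper limit at most $2C_fL^{-\beta}$. Also
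\[
mn_k\rho(\ell)\to(x_k-x_{k-1})/(L^2+L).
\]
By \eqref{cf}, therefore,
\begin{equation}\label{long}
\limsup_n\Big|Ee^{iX_1}-\exp\Big\{\sum_k(x_k-x_{k-1})\frac{\Psi(\theta_k1_{[0,L^2]})}{L^2+L}\Big\}\Big|\le2C_fL^{-\beta}.
\end{equation}

For the short blocks, Lemma \ref{L1} ii) gives $|Ee^{i\theta S_q/\ell}-1|\le C\theta^2L^2\rho(L\ell)$. With Lemma \ref{L2} this yields
\[
\limsup_n\sup_{|u|\le1}|Ee^{iuX_2}-1|=O(L^{-\beta}).
\]
Since $\min(1,z^2)\le C\int_0^1(1-\cos uz)\,du$, we get $\limsup_nE\min(1,X_2^2)=O(L^{-\beta})$. For the remainder, $EX_3^2\le C_{f,L}\,m\rho(\ell)\to0$, because $m\rho(\ell)\sim\ell/a$.

It remains to let $L\to\infty$ in \eqref{long}. By \eqref{QPi},
\[
\frac1y\Psi(\theta1_{[0,y]})=\int\Pi(dw)\int_\R\phi(\theta w_y(u))\,du,\qquad w_y(u)=\int_{-yu}^{y(1-u)}w.
\]
As $y\to\infty$ we have $w_y\to M(w)1_{[0,1]}$ in $L^1$. Since $\phi$ is Lipschitz, the inner integral tends to $\phi(\theta M(w))$. Both $\|w_y\|_1$ and $\|w_y\|_\infty$ are at most $\|w\|_1$. So the inner integral is bounded by $C_\theta\min(\|w\|_1,\|w\|_1^2)$, which is $\Pi$-integrable by \eqref{masstail}. Hence
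\[
\frac1y\Psi(\theta1_{[0,y]})\to\int\phi(\theta M(w))\,\Pi(dw).
\]
This is the characteristic exponent of $\Lambda_\Pi$, and iii) follows. \qed

\subsection{Scale invariance}

We first observe that \emph{the law of $Y_\Pi$ determines $\Pi$}. Define $Q$ by \eqref{QPi}. By stationarity of increments, the law determines $\Psi(f)$ for all step functions on $\R$. By uniqueness in the L\'evy--Khintchine formula, it determines the image of $Q$ under $w\mapsto(\ip{f_1}w,\dots,\ip{f_d}w)$ away from the origin. Hence it determines each finite measure $\ip fw^2Q(dw)$. Countably many sets $\{\ip fw\ne0\}$ cover the nonzero functions, so $Q$, and with it $\Pi$, is determined.

\begin{proof}[Proof of Theorem \ref{T2}]
By Section 3.1 and this observation, all limit points of $Q_a$ coincide. Thus $Q_a\to Q$ as $a\to\infty$. For a positive integer $\lambda$ we have $\xi(a\,\cdot)=D_\lambda\xi(\lambda a\,\cdot)$, and so
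\[
Q_a=\frac{\rho(\lambda a)}{\rho(a)}\,Q_{\lambda a}\circ D_\lambda^{-1}.
\]
In the limit, $Q\circ D_\lambda^{-1}=\lambda^\beta Q$. This extends to rational $\lambda$, and by continuity to all $\lambda>0$. Since $D_\lambda\tau_s=\tau_{\lambda s}D_\lambda$, uniqueness in Lemma \ref{L4} gives $\Pi\circ D_\lambda^{-1}=\lambda^{1+\beta}\Pi$. Define
\[
\Sigma(A)=\Pi\big(\|w\|_1>1,\ D_{1/\|w\|_1}w\in A\big).
\]
The same set with $\|w\|_1>v$ has measure $v^{-1-\beta}\Sigma(A)$, so $\Pi=\Pi_\Sigma$. By \eqref{pulse}, \eqref{masstail} and \eqref{shape}, $\Sigma$ is a shape measure.

The three limits now follow from Section 3.1. In iii) we may take $\ell$ to be an integer, and $m\rho(a)\to0$ implies $a/\ell\to\infty$ because $t/\rho(t)$ is increasing and regularly varying. The formula for $c_\pm$ follows from $M(D_vw)=vM(w)$. The identity
\[
\int_0^\infty v^{-\beta}(x-vu)_+\,dv=\frac{x^{2-\beta}u^{\beta-1}}{(1-\beta)(2-\beta)}
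\]
gives $\int\mathcal V_x\,d\Pi=\sigma^2x^{2-\beta}$, so $G_\Pi=\sigma B_H$ in law. Finally, $\mathcal V_x(w)=\int(\int_s^{s+x}w)^2ds$ cannot vanish for all rational $x>0$ unless $w=0$. Hence $\sigma>0$ if $\Sigma\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Lemma \ref{L3}, every limit measure $\Pi$ satisfies $\int\mathcal V_y\,d\Pi\ge c'y^{2-\beta}$ for all $y>0$, with $c'>0$.

i) If $m\rho(a)\to\infty$, use Lindeberg's theorem. If $m\rho(a)\to c\in(0,\infty)$ along a subsequence, Theorem \ref{T1} ii) gives a nondegenerate infinitely divisible limit point without Gaussian part. If $m\rho(a)\to0$ along a subsequence, choose $\ell/\rho(\ell)\sim ma$. Then $Z_{m,a}(1)/\ell$ is tight by Theorem \ref{T1} iii), while $\ell^2\sim ma\,\ell\rho(\ell)=o(ma^2\rho(a))$. So the standardized sum tends to zero.

ii) Put $\ell=\lceil x\rceil$ and $m=\lceil x/(a\rho(x))\rceil\to\infty$, and pass to a subsequence as in Theorem \ref{T1} iii). By the classical convergence criterion for row sums of i.i.d.\ variables \cite[Chapter 15]{Ka}, the tails of $mP(S_a/\ell\in\cdot)$ converge to those of $\Pi\circ M^{-1}$ at continuity points. This proves the last assertion.

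For the first assertion, the upper bound is Lemma \ref{L1} iii). For the lower bound it suffices that $\Pi(M>1)>0$ for every limit measure. Under \eqref{oneside} the pulses are nonnegative (see Section 3.4). If $\Pi(M>1)=0$, then \eqref{energy} and \eqref{masstail} would give $\int\mathcal V_y\,d\Pi=O(y)$, a contradiction.
\end{proof}

\subsection{Sources with prescribed pulses}

A shot noise is unbounded, so we apply a bounded function to it and distort the pulses in advance to compensate. That the first Poisson chaos dominates such a function is in the spirit of \cite{Su}.

\begin{lemma}\label{L5}
Let $\rho(t)=(1+t)^{-\beta}$. For every pulse measure $\Pi$ there is a source satisfying \eqref{dep}, defined together with $Y_\Pi$, such that $E(S_x-Y_\Pi(x))^2=o(x^{2-\beta})$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{masstail}, pulses with $\|w\|_1<1$ contribute $O(x)$ to the variance of $Y_\Pi(x)$. We discard them, so that $\int\|w\|_1\,d\Pi<\infty$. Let $K_0$ bound the pulses, and let $N$ be the Poisson measure, with intensity $n=ds\,\Pi(dw)$. Define
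\[
y_k(s,w)=\int_k^{k+1}w(t-s)\,dt,\qquad\gamma_k=\arcsin(y_k/K_0),\qquad u_k=e^{i\gamma_k}-1,
\]
\[
\mathcal E_k=\exp\Big\{i\int\gamma_k\,dN-\int u_k\,dn\Big\},\qquad\xi_k=K_0\,{\rm Im}\,\mathcal E_k.
\]
The integrals converge because $|u_k|\le|\gamma_k|\le C|y_k|$. The modulus of $\mathcal E_k$ is a constant and $E\mathcal E_k=1$, so $\xi$ is a source. By \eqref{pulse},
\begin{equation}\label{far}
\int_{|s-k|\ge r/2}|\gamma_k|\,dn\le C\rho(r).
\end{equation}
Define $\eta_k^{(r)}$ like $\xi_k$, but keep only the points of $N$ with $|s-k|<r/2$. Then $\alpha_{\eta^{(r)}}(r)=0$, and \eqref{far} gives \eqref{dep}.

Put $\zeta_k=\mathcal E_k-1-\int u_k\,d\widetilde N$ and $z_k=\int u_0\bar u_k\,dn$. The exponential formula gives $E\mathcal E_0\bar{\mathcal E}_k=e^{z_k}$, and Mecke's formula gives $E(\mathcal E_0\int\bar u_k\,d\widetilde N)=z_k$. Hence $E\zeta_0\bar\zeta_k=e^{z_k}-1-z_k$. For $k\ge1$, every $s$ is at distance at least $k/2$ from $0$ or from $k$, so $|z_k|\le C\rho(k)$ by \eqref{far}. Thus $E\zeta_0\bar\zeta_k=O(k^{-2\beta})$. Since $K_0\,{\rm Im}\,u_k=y_k$, for integer $x$ we have
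\[
S_x-Y_\Pi(x)=K_0\,{\rm Im}\sum_{0\le k<x}\zeta_k,
\]
which has second moment $o(x^{2-\beta})$. Rounding a general $x$ adds an error bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take the source of Lemma \ref{L5} and let $m\sim a^\beta$. Up to an error that vanishes in $L^2$ at each time, $Z_{m,a}/a$ is a sum of $m$ copies of $Y_\Pi(a\,\cdot)/a$. That sum is distributed as $Y_{\Pi'}$ with $\Pi'=ma\,\Pi\circ D_{1/a}^{-1}$. For $\Pi=\Pi_\Sigma$ we have $\Pi'=ma^{-\beta}\Pi_\Sigma$, which proves i).

For ii), take a pulse $w_0$ of mass one that is positive on a bounded interval, zero elsewhere, and not even. For real $\omega$, let $\Pi^\omega$ be the image of $(1+\beta)v^{-2-\beta}dv$ under $v\mapsto w_0(\pm\,\cdot/v)$, with the sign $+$ exactly when $\lfloor\omega+\log_2v\rfloor$ is even. These are pulse measures. For $\Pi=\Pi^0$ we get $\Pi'=ma^{-\beta}\Pi^{\log_2a}$.

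The finite-dimensional distributions of $Y_{\Pi^\omega}$ are continuous and $2$-periodic in $\omega$. So every limit measure in Theorem \ref{T1} is some $\Pi^\omega$, and the distinct measures $\Pi^0$ and $\Pi^1$ both occur. There is therefore no intermediate limit. But reflection preserves $M$ and $\mathcal V_x$, so $G_{\Pi^\omega}$ and $\Lambda_{\Pi^\omega}$ do not depend on $\omega$. They are the limits in Theorem \ref{T2} for the unit mass $\Sigma$ at $w_0$.
\end{proof}

\subsection{Fractional Poisson motion as an extremal case}

We prove Theorem \ref{T4}. Let $Q_{\ell_n}\to Q$ along some sequence $\ell_n\to\infty$, with pulse measure $\Pi$. By \eqref{oneside}, the open sets $\{u^{-1}\int_0^uw\notin[-\epsilon,1+\epsilon]\}$ are $Q$-null, and so are their shifts. Hence $0\le w\le1$ for almost every pulse. By Lemma \ref{L3},
\begin{equation}\label{kappa1}
\int\mathcal V_x\,d\Pi=\kappa_1\sigma_\beta^2x^{2-\beta},\qquad x>0.
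\end{equation}

\emph{The lower bound.} Let $e_w(s,t)$ be the indicator that $w=1$ almost everywhere between $s$ and $t$. Then $w(s)w(t)\ge e_w(s,t)$ for almost all $(s,t)$. By \eqref{QPi},
\[
q(u):=\int\Pi(dw)\int e_w(s,s+u)\,ds=\lim_{\epsilon\downarrow0}Q\Big(\int_0^uw\ge(1-\epsilon)u\Big).
\]
The sets on the right are compact in $\W\setminus\{0\}$, so vague convergence gives $q(u)\ge\kappa_0u^{-\beta}/\beta$. Consequently
\[
\int\mathcal V_x\,d\Pi\ge2\int_0^x(x-u)q(u)\,du\ge\kappa_0\sigma_\beta^2x^{2-\beta},
\]
and $\kappa_0\le\kappa_1$.

If $\kappa_0=\kappa_1$, both inequalities are equalities for all $x$. The first shows that, for $\Pi$-almost every $w$, we have $w=1$ between almost any two points of $\{w>0\}$. So $w$ is the indicator of an interval. The second then reads $\int(M-u)_+\,d\Pi=\kappa_1u^{-\beta}/\beta$. Differentiating gives $\Pi(M>u)=\kappa_1u^{-1-\beta}$, that is, $\Pi=\kappa_1\Pi_\beta$.

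\emph{The upper bound.} Suppose that the stable constant $\kappa_2$ exists. Apply Theorem \ref{T1} iii) with $m=1$ and $a=\lceil\ell_n/\rho(\ell_n)\rceil$. Comparing L\'evy measures gives $\Pi(M>v)=\kappa_2v^{-1-\beta}$.

The function $W(t)=\int_{-\infty}^tw$ satisfies $|W(t)-W(s)|\le|t-s|$, and it maps $w(t)\,dt$ to Lebesgue measure on $[0,M(w)]$. Therefore
\[
\mathcal V_x(w)\le\iint(x-|W(t)-W(s)|)_+\,w(s)w(t)\,ds\,dt=\mathcal V_x(1_{[0,M(w)]}).
\]
The $\Pi$-integral of the right side is $\kappa_2\sigma_\beta^2x^{2-\beta}$, so \eqref{kappa1} gives $\kappa_1\le\kappa_2$. If equality holds, then for $\Pi$-almost every $w$ we have $|W(t)-W(s)|=|t-s|$ for almost all $s,t\in\{w>0\}$. Again $w$ is the indicator of an interval, and $\Pi=\kappa_1\Pi_\beta$.

Under b) or c), all limit measures thus equal $\kappa_1\Pi_\beta$, and a) follows. Conversely, a) contains c) as the case $m=1$. It also implies that $Q_a\to Q$ with $\Pi=\kappa_1\Pi_\beta$. The open sets $\{\int_0^1w>1-\epsilon\}$ then have $Q$-measure at least $\kappa_1/\beta$. Since $|S_t-S_{\lfloor t\rfloor}|\le K$, this gives $\kappa_0\ge\kappa_1$, and hence b). \qed

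\section{Remaining proofs}

\subsection{The boundary case}

We prove Theorem \ref{T5}. Put $V(t)=\sum_{|k|\le t}E\xi_0\xi_k$. By Lemma \ref{L1} i), for $t,t'\ge1$ and an interval $I$ of length $t$,
\begin{equation}\label{V}
ES(I)^2=tV(t)+O(t),\qquad|V(t)-V(t')|\le C(1+|\log(t/t')|).
\end{equation}
In particular $V(t)=O(\log t)$. Let
\[
\ell=\min(a,\lceil\sqrt{ma}\,\rceil),\qquad b^2=2ma\log\ell\sim ma\log(a\min(m,a)).
\]
We claim that, along any sequence of pairs $(m,a)$ with $a\to\infty$,
\begin{equation}\label{claim}
V(\ell)/(2\log\ell)\to s^2\quad\text{implies}\quad Z_{m,a}/b\fdd sB_{1/2}.
\end{equation}
By passing to subsequences we may assume that $a/\ell$ is bounded or tends to infinity.

In the first case $a=o(b)$, so the summands $S^i_{ax}/b$ tend to zero uniformly. By \eqref{V}, $mE(S_{ay}-S_{ax})^2/b^2\to s^2|y-x|$, and Lindeberg's theorem applies.

In the second case $\ell^2\sim ma$. Choose integers $L\to\infty$ with $L^2=o(\min(a/\ell,\sqrt{\log\ell}))$, and use Lemma \ref{L2} with $p=L^2\ell$ and $q=L\ell$. The error there is $O(1/L)$. We have $|S_p|\le Kp=o(b)$, and \eqref{V} gives
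\[
\frac{mn_kES_p^2}{b^2}\to s^2(x_k-x_{k-1}),\qquad\frac{mn_kES_q^2}{b^2}=O(1/L),\qquad\frac{mEA_3^2}{b^2}=O(p/a).
\]
So the short blocks and the remainder vanish, and Lindeberg's theorem applies to the independent copies of the long blocks. This proves \eqref{claim}.

Now b) implies c) by \eqref{V} and \eqref{claim}, and c) contains a). Assume a) and take $m=1$, $a=\ell^2$. By \eqref{claim}, every limit point of the bounded sequence $V(\ell)/(2\log\ell)$ equals $\sigma^2$. This is b). \qed

\subsection{Deterministic sources}

We prove Corollary \ref{C2}.

i) Lift $\xi$ to the tower. Let $J_k$ be the element of the tower partition visited at time $k$, and extend $(\xi_k,J_k)$ to a two-sided stationary sequence. Let $\psi_n$ be the number of visits to the base at times $1,\dots,n$. We use the following standard facts, which hold for some $\theta\in(0,1)$ and are collected in \cite[Section 3.1]{FV}.
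\begin{itemize}
\item The transfer operator $\mathcal L$ of the quotient tower satisfies $\|\mathcal L^nu-\int u\|_1\le Cn^{-\beta}\|u\|_\theta$, where $\|\cdot\|_\theta$ is the symbolic Lipschitz norm \cite{Yo}.
\item The return map to the base has full branches and bounded distortion.
\item $E\theta^{\psi_n}\le Cn^{-\beta}$.
\item By the contraction property of the tower and the regularity of $g$, the oscillation of $\xi_n$ given $J_0,\dots,J_{2n}$ is at most $C(\theta^{\psi_n}+\theta^{\psi_{2n}-\psi_n})$.
\end{itemize}

The first positive time $\tau$ at the base is a function of $J_0$, and $P(\tau>n/2)=O(n^{-\beta})$. Given $J_{-k},\dots,J_0$, the position in the quotient tower at time $\tau$ has a density whose norm $\|\cdot\|_\theta$ is uniformly bounded, by the second fact. On $\{\tau\le n/2\}$, the first fact shows that the conditional law of $(J_n,J_{n+1},\dots)$ is within $Cn^{-\beta}$ of its stationary law in total variation. Thus $\alpha_J(n)=O(n^{-\beta})$. By the last two facts,
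\[
\eta_k^{(r)}=E(\xi_k\mid J_{k-n},\dots,J_{k+n}),\qquad n=\lfloor r/3\rfloor,
\]
satisfies \eqref{dep}.

ii) The first return to $(1/2,1]$ gives a mixing Young tower on which H\"older functions are dynamically H\"older \cite{Yo}. The points of $(1/2,1]$ with return time above $n$ have invariant measure asymptotic to $\rho(n)/n$ \cite{Go1}. So \eqref{dep} holds. Summing this tail shows that the orbit stays in $[0,1/2]$ for $n$ steps with probability asymptotic to $\rho(n)/\beta$. Such an orbit spends a bounded number of steps outside any fixed neighbourhood of $0$. Hence $S_n/n\to g(0)=1$ uniformly on this event, and $\kappa_0\ge1$.

Gou\"ezel \cite{Go1} proves that, for Lipschitz $u$ vanishing near $0$,
\[
{\rm Cov}(u,u\circ F^n)=\big((Eu)^2+o(1)\big)\rho(n)/\beta.
\]
Young \cite{Yo} proves that $|{\rm Cov}(u,u'\circ F^n)|\le C\rho(n)\|u\|\,\|u'\|_\infty$, where $\|\cdot\|$ is any H\"older norm. If $u$ is H\"older, then $u-u(0)$ is a limit, in a H\"older norm of smaller exponent, of Lipschitz functions vanishing near $0$. Hence, for every H\"older $u$,
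\begin{equation}\label{cov}
{\rm Cov}(u,u\circ F^n)=\big((Eu-u(0))^2+o(1)\big)\rho(n)/\beta.
\end{equation}
Taking $u=g$ and summing gives $\kappa_1=1$.

To check \eqref{oneside}, let $u_\delta(y)=(1-y/\delta)_+$ and $g_\delta=(u_\delta-Eu_\delta)/(1-Eu_\delta)$. For small $\delta$ we have $-\epsilon/2\le g_\delta\le1$. The function $g-g_\delta$ has mean zero and vanishes at $0$. By \eqref{cov}, its sums over $n$ steps have variance $o(n^2\rho(n))$. Chebyshev's inequality gives \eqref{oneside}. Now Theorem \ref{T4} yields $\kappa_0=\kappa_1=1$, and the claim follows. \qed

\subsection{Inverse subordinators}

We show how the model of \cite{KML} fits in, although its rate is unbounded. Let $X$ be a driftless subordinator with L\'evy measure $\nu$ and mean $\mu$, started from the stationary delay $P(X_0>x)=\mu^{-1}\int_x^\infty\nu(y,\infty)\,dy$. Let $T$ be its inverse, and suppose that $x\nu(x,\infty)/\mu\sim\rho(x)$. Then $P(X_0>x)\sim\rho(x)/\beta$. By \cite[Sections 1.1 and 4.2]{KML},
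\begin{equation}\label{varT}
ET_x=x/\mu,\qquad{\rm Var}(\mu T_x)\sim\sigma_\beta^2x^2\rho(x).
\end{equation}

For large $h$, replace the jumps of size at most $h$ by the drift $d_h=\int_{(0,h]}y\,\nu(dy)$. This gives a subordinator $X^h$ with mean $\mu$, and an inverse $T^h$. Its stationary delay has the same tail as $X_0$ beyond $h$, so we may couple the delays with $|X_0-X_0^h|\le h$. Since $X^h$ increases at rate at least $d_h$,
\[
d_h|T_x-T_x^h|\le\sup_{t\le T_x}|X_t-X_t^h|.
\]
The difference $X-X^h$ is a square integrable martingale with stationary independent increments. Doob's inequality and Wald's identity give
\begin{equation}\label{close}
E(T_x-T_x^h)^2\le C_h(1+x).
\end{equation}

The derivative of $d_hT^h$ is a stationary on-off process with exponential on-periods and mean $d_h/\mu$. So $\xi_k=1-\mu(T^h_{k+1}-T^h_k)$ defines a source with values in $[1-\mu/d_h,1]$. Fix $h$ with $d_h/\mu>1/2$. Two independent copies of the on-off process can be coupled from the first time both are on. If this does not happen in $[0,r]$, one of them is on for at most half of that interval. By \eqref{varT}, \eqref{close} and Chebyshev's inequality, this has probability $O(\rho(r))$. Hence $\alpha_\xi(r)=O(\rho(r))$.

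The delay gives $\kappa_0\ge1$, and \eqref{varT} and \eqref{close} give $\kappa_1=1$. For \eqref{oneside}, choose $h'$ with $1-\mu/d_{h'}\ge-\epsilon/2$ and compare $T^h$ with $T^{h'}$ by \eqref{close}. The probability in \eqref{oneside} is then $O(1/t)=o(\rho(t))$. Theorem \ref{T4} gives the three limits with $\Pi_\Sigma=\Pi_\beta$.

By \eqref{close}, replacing $T^h$ by $T$ changes the superposition by a centered term of variance $O(ma)$, which is negligible in each regime. So the finite-dimensional distributions of $\sum_{i\le m}(ax-\mu T^i_{ax})$ have the same three limits.

\subsection{Proof of tightness in $C$}

Let $b=a\sqrt{m\rho(a)}$. This is the norming in the fast regime, and it is asymptotically proportional to the norming in the intermediate regime. Fix $0<\delta<1-\beta$. By Lemma \ref{L1} ii) and \eqref{potter}, for $0<y-x\le1$,
\[
b^{-2}E\big(Z_{m,a}(y)-Z_{m,a}(x)\big)^2\le C(y-x)^2\,\frac{\rho(a(y-x))}{\rho(a)}\le C(y-x)^{2-\beta-\delta}.
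\]
The exponent exceeds one and $Z_{m,a}(0)=0$, so Kolmogorov's criterion gives tightness in $C[0,\infty)$. This completes the proofs of parts i) and ii) of Theorems \ref{T1} and \ref{T2}. \qed

\begin{thebibliography}{99}

\bibitem{BCD} P. B\'alint, N. Chernov and D. Dolgopyat, Convergence of moments for dispersing billiards with cusps, \emph{Contemp. Math.} 698 (2017).

\bibitem{BS} B. Basrak and J. Segers, Regularly varying multivariate time series, \emph{Stochastic Process. Appl.} 119 (2009).

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{DM} J. Dedecker and F. Merlev\`ede, A deviation bound for $\alpha$-dependent sequences with applications to intermittent maps, arXiv:1601.05567.

\bibitem{DJ} M. Denker and A. Jakubowski, Stable limit distributions for strongly mixing sequences, \emph{Statist. Probab. Lett.} 8 (1989).

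\bibitem{DHS} C. Dombry, E. Hashorva and P. Soulier, Tail measure and spectral tail process of regularly varying time series, \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{DK} C. Dombry and I. Kaj, The on-off network traffic model under intermediate scaling, \emph{Queueing Syst.} 69 (2011).

\bibitem{ESP} A. Erramilli, R. P. Singh and P. Pruthi, An application of deterministic chaotic maps to model packet traffic, \emph{Queueing Syst.} 20 (1995).

\bibitem{FV} N. Fleming-V\'azquez, Functional correlation bounds and optimal iterated moment bounds for slowly-mixing nonuniformly hyperbolic maps, \emph{Comm. Math. Phys.} 391 (2022); arXiv:2106.06486.

\bibitem{Ga} R. Gaigalas, A Poisson bridge between fractional Brownian motion and stable L\'evy motion, \emph{Stochastic Process. Appl.} 116 (2006).

\bibitem{GK} R. Gaigalas and I. Kaj, Convergence of scaled renewal processes and a packet arrival model, \emph{Bernoulli} 9 (2003).

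\bibitem{Go1} S. Gou\"ezel, Sharp polynomial estimates for the decay of correlations, \emph{Israel J. Math.} 139 (2004).

\bibitem{Go2} S. Gou\"ezel, Central limit theorem and stable laws for intermittent maps, \emph{Probab. Theory Related Fields} 128 (2004).

\bibitem{GM} S. Gou\"ezel and I. Melbourne, Moment bounds and concentration inequalities for slowly mixing dynamical systems, \emph{Electron. J. Probab.} 19 (2014).

\bibitem{KML} I. Kaj and A. Martin-L\"of, Scaling limit results for the sum of many inverse L\'evy subordinators, arXiv preprint, March 2012.

\bibitem{KT} I. Kaj and M. S. Taqqu, Convergence to fractional Brownian motion and to the Telecom process: the integral representation approach, in \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008.

\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{LPS} R. Leipus, V. Pilipauskait\.e and D. Surgailis, Aggregation of network traffic and anisotropic scaling of random fields, arXiv:2112.01893.

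\bibitem{MP} F. Merlev\`ede and M. Peligrad, The functional central limit theorem under the strong mixing condition, \emph{Ann. Probab.} 28 (2000).

\bibitem{MRRS} T. Mikosch, S. Resnick, H. Rootz\'en and A. Stegeman, Is network traffic approximated by stable L\'evy motion or fractional Brownian motion?, \emph{Ann. Appl. Probab.} 12 (2002).

\bibitem{MS} T. Mikosch and G. Samorodnitsky, Scaling limits for cumulative input processes, \emph{Math. Oper. Res.} 32 (2007).

\bibitem{PS} V. Pilipauskait\.e and D. Surgailis, Joint temporal and contemporaneous aggregation of random-coefficient AR(1) processes, \emph{Stochastic Process. Appl.} 124 (2014); arXiv:1310.5257.

\bibitem{Rio} E. Rio, \emph{Asymptotic Theory of Weakly Dependent Random Processes}, Springer, 2017.

\bibitem{Su} D. Surgailis, Scaling limits of nonlinear functions of random grain model, with application to Burgers' equation, \emph{Stochastic Process. Appl.} 174 (2024).

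\bibitem{Ta} M. S. Taqqu, Weak convergence to fractional Brownian motion and to the Rosenblatt process, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975).

\bibitem{TWS} M. S. Taqqu, W. Willinger and R. Sherman, Proof of a fundamental result in self-similar traffic modeling, \emph{Comput. Commun. Rev.} 27 (1997).

\bibitem{Yo} L.-S. Young, Recurrence times and rates of mixing, \emph{Israel J. Math.} 110 (1999).

\bibitem{ZWV} O. Zhao, M. Woodroofe and D. Voln\'y, A central limit theorem for reversible processes with non-linear growth of variance, arXiv:1005.4124.

\end{thebibliography}

\end{document}
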